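\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2cm]{geometry}

\newcommand{\IC}{\mathbb{C}}
\newcommand{\IF}{\mathbb{F}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\IP}{\mathbb{P}}
\newcommand{\IE}{\mathbb{E}}
\newcommand{\GL}{\textup{GL}}
\newcommand{\PGL}{\textup{PGL}}
\newcommand{\Gr}{\textup{Gr}}
\newcommand{\HWV}{\textup{HWV}}
\newcommand{\Sym}{\textup{Sym}}
\newcommand{\Hom}{\textup{Hom}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\nr}{\textup{nr}}
\newcommand{\la}{\lambda}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\pf}[1]{\langle\!\langle #1\rangle\!\rangle}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}

\title{Not all Kronecker varieties are rational}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

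\begin{abstract}
The stretched Kronecker coefficients $g(t\la,t\mu,t\nu)$ form the Hilbert function of a projective variety, which parametrizes the tripartite pure quantum states with prescribed marginal spectra. These varieties are all unirational, and they are rational for triples in the interior of the Kronecker cone. We answer the question of whether they are always rational in the negative: for every even $m\geq 6$, one of them has nonzero unramified cohomology in degree $m$. It follows that they fall into infinitely many stable birational classes. The same holds for the varieties attached to the plethysms $s_\nu[h_2]$.
\end{abstract}

\section{Introduction}

The \emph{Kronecker coefficient} $g(\la,\mu,\nu)$ is the dimension of the space of highest weight vectors of weight $(\la,\mu,\nu)$ in the polynomial ring $\Sym(A\otimes B\otimes C)$. Highest weight vectors can be multiplied, so each triple of partitions of equal size determines a graded algebra and a projective variety,
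\[
R(\la,\mu,\nu):=\bigoplus_{t\geq0}\HWV_{t\la,t\mu,t\nu}\,\Sym(A\otimes B\otimes C),
\qquad
X(\la,\mu,\nu):=\Proj R(\la,\mu,\nu).
\]
When it is nonempty we call $X(\la,\mu,\nu)$ a \emph{Kronecker variety}. Its dimension governs the growth of $g(t\la,t\mu,t\nu)$. By the Kempf--Ness theorem its points are the solutions of a quantum marginal problem: they are the unit tensors, up to local unitaries, whose three reduced density matrices have spectra proportional to $\la,\mu,\nu$, see \cite{Kly04,WDGC13}.

Every Kronecker variety is unirational, since its function field lies in a rational function field. For a triple in the interior of the Kronecker cone it is rational, see \S\ref{ss:related}. It is natural to ask whether every triple admits a rational parametrization. We show that the answer is no, even after adjoining extra variables.

\begin{theorem}\label{thm:main}
For every even $m\geq6$ there are partitions $\la,\mu,\nu$ of equal size such that
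\[
H^m_{\nr}\big(X(\la,\mu,\nu),\,\IZ/2\big)\ \neq\ 0 .
\]
In particular, $X(\la,\mu,\nu)$ is neither stably rational nor retract rational.
\end{theorem}

The definition of $H^m_\nr$ is recalled in \S\ref{ss:background}. The degree $m$ is unbounded, which gives the following.

\begin{cor}
The Kronecker varieties fall into infinitely many stable birational classes.
\end{cor}
\begin{proof}
The group $H^m_\nr$ is a stable birational invariant and vanishes on varieties of dimension less than $m$. So each class can account for only finitely many values of $m$ in Theorem~\ref{thm:main}.
\end{proof}

Cluster algebras and Laurent phenomenon algebras have produced polyhedral rules for several families of multiplicities, see \cite{Fei17,Fei26}. The algebras of Theorem~\ref{thm:main} carry no such structure.

\begin{cor}
For the triples in Theorem~\ref{thm:main}, $R(\la,\mu,\nu)$ is not a cluster algebra, an upper cluster algebra or an (upper) Laurent phenomenon algebra over $\IC$.
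\end{cor}
\begin{proof}
Algebras of these kinds have purely transcendental fraction fields. The fraction field of $R(\la,\mu,\nu)$ is obtained from that of $X(\la,\mu,\nu)$ by adjoining one variable.
\end{proof}

The proof also applies to the \emph{plethysm varieties} $\Proj\bigoplus_t\HWV_{t\la}\,S_{t\nu}(\Sym^2A)$. Their Hilbert functions are the coefficients of $s_{t\la}$ in $s_{t\nu}[h_2]$, and only a single general linear group acts.

\begin{cor}\label{cor:pleth}
For every even $m\geq 6$ there is a plethysm variety with $H^m_\nr\neq0$.
\end{cor}

\subsection{Background and definitions}\label{ss:background}

We write $S_\nu W$ for the irreducible polynomial representation of $\GL(W)$ with highest weight $\nu$, and $\Gr(r,W)$ for the Grassmannian of $r$-dimensional subspaces of $W$. The algebra $R(\la,\mu,\nu)$ does not depend on $A,B,C$, provided that their dimensions are at least the numbers of parts of $\la,\mu,\nu$. If a group $L$ acts on a variety $Y$, then $\IC(Y)^L$ is the field of invariant rational functions.

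All fields below contain $\IC$, except for $\IF_2$. We write $H^j(F)$ for Galois cohomology with coefficients in $\IZ/2$. The ring $H^*(F)$ is commutative, and $H^1(F)=F^*/F^{*2}$. The class of $u\in F^*$ is denoted by $(u)$. Since $-1$ is a square, we have $(u)(u)=0$. A product $(u_1)\cdots(u_j)$ is called a \emph{symbol}. The group $H^2(F)$ is the $2$-torsion of the Brauer group, and its symbols are the classes of quaternion algebras. We call them \emph{quaternion classes}, and we count $0$ among them.

A discrete valuation of $F$ that is trivial on $\IC$ has a completion $\widehat F=\kappa((\pi))$, and
\begin{equation}\label{eq:residue}
H^j(\widehat F)=H^j(\kappa)\oplus(\pi)\,H^{j-1}(\kappa),
\end{equation}
where $H^*(\kappa)$ is a subring of $H^*(\widehat F)$, see \cite{GMS03}. The \emph{residue} $\partial:H^j(F)\to H^{j-1}(\kappa)$ is restriction to $\widehat F$ followed by taking the coefficient of $(\pi)$. For a variety $X$, the group $H^m_\nr(X,\IZ/2)$ consists of the classes in $H^m(\IC(X))$ whose residues at all these valuations vanish. It is a stable birational invariant \cite{CTO89}. For $m>0$ it vanishes if $X$ is stably rational or retract rational \cite{CTO89,Mer17}.

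\subsection{Related work}\label{ss:related}

Our question belongs to the classical rationality problem for quotients, which is surveyed in \cite{Dol87,CTS07}. We have not seen the case of Kronecker varieties singled out in print, and we know of no earlier irrational example. For a triple in the relative interior of the Kronecker cone, the function field of $X(\la,\mu,\nu)$ is the field of invariants of a product of three Borel subgroups, which is rational by Miyata's theorem \cite{Miy71}. The other well-studied case is that of Stembridge's stable triples, for which $X(\la,\mu,\nu)$ is a point, see \cite{Man15,SS16}. The analogous varieties for Littlewood--Richardson coefficients are moduli spaces of quiver representations. Schofield \cite{Sch01} reduced the rationality problem for such spaces to that for invariants of pairs of matrices.

Unramified cohomology was introduced by Colliot-Th\'el\`ene and Ojanguren \cite{CTO89}. For generically free linear actions of connected groups it vanishes in degree two by a theorem of Bogomolov \cite{Bog87}, and Merkurjev proved vanishing results in degree three \cite{Mer16}. This is why we look in higher degrees.

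We use several earlier ideas. Manivel \cite{Man15} and Vallejo \cite{Val20} studied the faces of the Kronecker cone that come from sorting the sums $x_i+y_j$. Theorem~\ref{thm:faces} is a version for graded algebras of the reduction on these faces. Cernele and Reichstein \cite{CR15} studied tuples of central simple algebras subject to linear relations in the Brauer group. The method of prescribing a nonzero class by killing other symbols goes back to \cite{CTO89} and Peyre \cite{Pey93}, and Asok \cite{Aso13} extended it to all degrees. The linkage of Pfister forms used in Lemma~\ref{lem:vanish} is due to Elman and Lam \cite{EL72}. Lemma~\ref{lem:dichotomy} is related to Qiao's Ramsey theorem for alternating bilinear maps \cite{Qia23}, and its proof uses the bias of a multilinear form as in \cite{GW11}.

Our triples are very large and lie on proper faces of the Kronecker cone. We do not decide rationality for three rectangles, and Theorem~\ref{thm:main} does not rule out a combinatorial interpretation of $g(\la,\mu,\nu)$.

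\section{Setting up the proof of Theorem~\ref{thm:main}}

The proof has a geometric half and an arithmetic half. The geometric half produces a large supply of Kronecker varieties by padding weights with rectangles.

Let $A=\bigoplus_i A_i$ and $B=\bigoplus_j B_j$. Attach distinct positive integers $x_i$ to the blocks $A_i$, and distinct positive integers $y_j$ to the blocks $B_j$. For each \emph{level} $z$, meaning an integer of the form $x_i+y_j$, put
\[
W_z:=\bigoplus_{x_i+y_j=z}A_i\otimes B_j,
\qquad\text{and let}\qquad
L:=\prod_i\GL(A_i)\times\prod_j\GL(B_j).
\]

\begin{theorem}\label{thm:faces}
Choose $0\leq r_z\leq\dim W_z$ for each level $z$, and let $Y:=\prod_z\Gr(r_z,W_z)$. Then $\IC(Y)^L$ is the function field of a Kronecker variety, and also of a plethysm variety.
\end{theorem}

We use this freedom to encode equations between quaternion algebras. A \emph{quaternion system} consists of a finite set $\cD$, a subset $\cD_0\subseteq\cD$, and a family of three-element subsets of $\cD$ called \emph{triples}, such that every element of $\cD$ lies in at least three triples. A \emph{solution} over a field $F$ is a family of quaternion classes $q_d\in H^2(F)$, $d\in\cD$, with
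\[
q_d+q_{d'}+q_{d''}=0\ \text{ for every triple }\{d,d',d''\},
\qquad
q_d=0\ \text{ for every }d\in\cD_0 .
\]

\begin{theorem}\label{thm:generic}
For every quaternion system there are a field $F$ of the form $\IC(Y)^L$ as in Theorem~\ref{thm:faces} and a solution over $F$ with the following property. If a product $q_{d_1}\cdots q_{d_n}$ is nonzero for some solution over some field, then it is nonzero for this solution.
\end{theorem}

The arithmetic half supplies the system to which this is applied.

\begin{theorem}\label{thm:system}
For every $n\geq3$ there are a quaternion system and elements $d_1,\ldots,d_n\in\cD$ such that the product $\xi=q_{d_1}\cdots q_{d_n}$ has the following two properties.
\begin{enumerate}
\item[(a)] It is nonzero for some solution over some field.
\item[(b)] For every solution over every field $F$, we have $\partial\xi=0$ at every discrete valuation of $F$ that is trivial on $\IC$.
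\end{enumerate}
\end{theorem}

Theorems~\ref{thm:faces} and~\ref{thm:generic} are proved in \S\ref{sec:gl}, and Theorem~\ref{thm:system} in \S\ref{sec:forms}.

\begin{proof}[Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:pleth}]
Take the system of Theorem~\ref{thm:system} for $n=m/2$, and the field $F$ and the solution given by Theorem~\ref{thm:generic}. The class $\xi\in H^m(F)$ is nonzero by (a) and unramified by (b). By Theorem~\ref{thm:faces}, $F$ is the function field of a Kronecker variety and of a plethysm variety.
\end{proof}

\section{Proofs via the general linear group}\label{sec:gl}

\subsection{Tools from representation theory and invariant theory}

We need four standard facts, see \cite{Ful97,PV94,GMS03}.

\smallskip\noindent\emph{Cartan algebras.}
Let $M$ be a product of general linear groups and $\nu$ a dominant weight. A \emph{Cartan algebra} for $\nu$ is a graded domain with an action of $M$ whose piece of degree $t$ is irreducible with highest weight $t\nu$. It is unique up to equivariant isomorphism. Indeed, the $t$-th symmetric power of the piece of degree one maps onto the piece of degree $t$, and the kernel is the sum of all the other isotypic components. Put $W=A\otimes B$ and let $\dim C=\dim W$. By the Cauchy formula, the highest weight vectors for $\GL(C)$ of weights $t\nu$, $t\geq 0$, form the Cartan algebra $\bigoplus_tS_{t\nu}W$. Hence
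\begin{equation}\label{eq:R}
R(\la,\mu,\nu)=\bigoplus_{t\geq0}\HWV_{t\la,t\mu}\,S_{t\nu}W ,
\end{equation}
where the highest weight vectors are taken for $\GL(A)\times\GL(B)$.

\smallskip\noindent\emph{Top weight spaces.}
Let $s\in\IC^*$ act on $W=\bigoplus_zW_z$ by $s^z$ on $W_z$. Cut the partition $\nu$ into consecutive pieces $\nu^z$ of lengths $\dim W_z$, in order of decreasing $z$. Then the largest weight of $\IC^*$ on $S_\nu W$ is $\sum_zz|\nu^z|$. The corresponding weight space is the irreducible representation $\bigotimes_zS_{\nu^z}W_z$ of $\prod_z\GL(W_z)$.

\smallskip\noindent\emph{Sections on Grassmannians.}
A line bundle on $Y=\prod_z\Gr(r_z,W_z)$ that has a nonzero section is a product of nonnegative powers of the determinants of the tautological quotient bundles. By the Borel--Weil theorem, its section ring is a Cartan algebra $\bigoplus_t\bigotimes_zS_{t\rho^z}W_z$, where the $\rho^z$ are rectangles.

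\smallskip\noindent\emph{Twisting.}
Suppose that a linear algebraic group $H$ acts on a variety $Y'$, and that a general point has trivial stabilizer. Then some dense $H$-stable open subset $Y^\circ$ is an $H$-torsor over a variety $Z$ with $\IC(Z)=\IC(Y')^H$. Let $\tau$ be an $H$-torsor over a field $K$. The $K$-points of the twisted variety ${}^\tau Y^\circ$ correspond to the points of $Z(K)$ together with an isomorphism between $\tau$ and the fibre over that point.

\subsection{Proofs of Theorems~\ref{thm:faces} and~\ref{thm:generic}}

\begin{proof}[Proof of Theorem~\ref{thm:faces}]
We first write $\IC(Y)^L$ as the function field of a $\Proj$. Choose generators $f_1,\ldots,f_l$ of this field over $\IC$, and let $D$ be the sum of their divisors of poles. The divisor $D$ is effective and $L$-stable. Let $\cS=\bigoplus_t\bigotimes_zS_{t\rho^z}W_z$ be the section ring of $\cL=\mathcal O(D)$, and let $q\in\cS_1$ have divisor $D$. A section is determined up to a scalar by its divisor, so $L$ acts on $q$ through a character
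\[
\theta=\prod_i{\det}_{A_i}^{\alpha_i}\,\prod_j{\det}_{B_j}^{\beta_j}.
\]
It acts on $qf_1,\ldots,qf_l\in\cS_1$ through the same character. Let $R_t\subseteq\cS_t$ be the subspace on which $L$ acts through $\theta^t$. Then $\Proj\bigoplus_tR_t$ has function field $\IC(Y)^L$.

Next we pad the weights. Put $a_i=\dim A_i$ and $b_j=\dim B_j$, and order the blocks and the levels by decreasing $x_i$, $y_j$ and $z$. For a positive integer $N$, obtain $\nu^z$ from $\rho^z$ by adding $Nz$ to each of its $\dim W_z$ entries, and let $\nu$ be the concatenation of the $\nu^z$. Let
\begin{align*}
\la\ &\text{ have, for each $i$, a block of $a_i$ entries equal to }\ \alpha_i+N\textstyle\sum_jb_j(x_i+y_j),\\
\mu\ &\text{ have, for each $j$, a block of $b_j$ entries equal to }\ \beta_j+N\textstyle\sum_ia_i(x_i+y_j).
\end{align*}
The coefficients of $N$ are positive and strictly decrease from block to block. So $\la,\mu,\nu$ are partitions when $N$ is large.

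The Cartan algebra $\cS'=\bigoplus_t\bigotimes_zS_{t\nu^z}W_z$ is $\cS$ twisted in degree $t$ by the character $\prod_z\det_{W_z}^{tNz}$. The determinant of $A_i\otimes B_j$ is $\det_{A_i}^{b_j}\det_{B_j}^{a_i}$. Therefore $R_t$ becomes the subspace of $\cS'_t$ on which $L$ acts through the character of weight $(t\la,t\mu)$. Applying the scalars of $\GL(A)$ and of $\GL(B)$ to $q\neq0$ gives $|\la|=|\mu|=|\nu|$. Now let $s\in\IC^*$ act by $s^{x_i}$ on $A_i$ and by $s^{y_j}$ on $B_j$. It acts on all of $\cS'_1$ with weight $h:=\sum_zz|\nu^z|$. Applying it to $q$ shows that it acts with weight $h$ on every vector of weight $(\la,\mu)$.

Consequently, every vector of weight $(t\la,t\mu)$ in $S_{t\nu}W$ lies in the top weight space of $\IC^*$. The top weight spaces form a subalgebra of $\bigoplus_tS_{t\nu}W$. This subalgebra is a Cartan algebra for $\prod_z\GL(W_z)$, so it is isomorphic to $\cS'$. A raising operator of $\GL(A)\times\GL(B)$ that does not belong to $L$ increases the weight of $\IC^*$, and so it kills the top weight space. Thus $\HWV_{t\la,t\mu}S_{t\nu}W$ is the space of highest weight vectors for $L$ of weight $(t\la,t\mu)$ in $\cS'_t$. This weight is a character of $L$, so the space is $R_t$. By \eqref{eq:R} we obtain $R(\la,\mu,\nu)\simeq\bigoplus_tR_t$.

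For plethysm varieties, add the same large integer to all $y_j$. This does not change $Y$ or $L$. It makes every $y_j$ larger than every $x_i$, and it makes the levels in the three summands of
\[
W=\Sym^2(A\oplus B)=\Sym^2A\,\oplus\,(A\otimes B)\,\oplus\,\Sym^2B
\]
disjoint. Put $\rho^z=0$ at the new levels and define $\nu$ as before. Choose a basis of $A\oplus B$ adapted to the blocks, with weights $\omega_1\geq\cdots\geq\omega_e$ for $\IC^*$. The character $\prod_z\det_{W_z}^z$ has $k$-th entry $(e+2)\omega_k+\sum_{k'}\omega_{k'}$, which is positive and strictly decreases from block to block. So the weight of $\theta\prod_z\det_{W_z}^{Nz}$ is a partition $\la$ for large $N$, and $|\la|=2|\nu|$. The preceding paragraph, with $\GL(A\oplus B)$ in place of $\GL(A)\times\GL(B)$, gives $\HWV_{t\la}S_{t\nu}W=R_t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:generic}]
Let $\cD=\{1,\ldots,p\}$. For $d\in\cD$ take a block $A_d=\IC^2$ with $x_d=2^d$. Number the constraints, meaning the triples and the elements of $\cD_0$, by $r=1,2,\ldots$, and put $y_r=2^{p+2}r$.
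\begin{itemize}
\item For a constraint $d\in\cD_0$, take a block $B_r=\IC$ with weight $y_r$.
\item For a triple $\{d,d',d''\}$, in any fixed order, take a block $B_r=\IC^2$ with weight $y_r$ and a block $B'_r=\IC$ with weight $y_r+x_d-x_{d''}$.
\end{itemize}
The levels that involve the blocks of constraint $r$ lie strictly between $y_r-2^p$ and $y_r+2^{p+1}$. So different constraints share no level. For a triple, the equation $x_{d'}+x_{d''}=x_d+x_i$ has no solution $i$, by uniqueness of binary expansions. It follows that
\[
W_{x_{d'}+y_r}=A_{d'}\otimes B_r,\qquad
W_{x_d+y_r}=(A_{d''}\otimes B'_r)\oplus(A_d\otimes B_r).
\]
We take $r_z=1$ at the first of these levels and $r_z=2$ at the second. For a constraint $d\in\cD_0$ we take $r_z=1$ at the level with $W_z=A_d\otimes B_r$. All other $r_z$ are zero.

The Grassmannian $\Gr(2,W_{x_d+y_r})$ contains $\Hom(A_{d''}\otimes B'_r,\,A_d\otimes B_r)$ as a dense $L$-stable open subset. The group $\GL(B'_r)$ scales this vector space and acts trivially on the other factors of $Y$. Hence $F:=\IC(Y)^L$ equals $\IC(Y')^H$, where
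\[
Y':=\prod_{\text{triples}}\Big(\IP(A_{d'}\otimes B_r)\times\IP(A_{d''}^*\otimes A_d\otimes B_r)\Big)\times\prod_{d\in\cD_0}\IP(A_d),
\qquad
H:=\prod_{d\in\cD}\PGL(A_d)\times\prod_{\text{triples}}\PGL(B_r).
\]

We claim that a general point of $Y'$ has trivial stabilizer. For each triple, the first factor identifies $B_r$ with $A_{d'}^*$ up to a scalar. The second factor then gives a general $2\times2\times2$ tensor up to a scalar. This tensor is a sum of two tensors of rank one in a unique way. So it determines an unordered pair of points on each of the lines $\IP(A_d)$, $\IP(A_{d'})$, $\IP(A_{d''})$. Every element $d$ lies in at least three triples, and these use different factors of $Y'$. We therefore get three general pairs on $\IP(A_d)$. Two general pairs are preserved only by the identity and by one involution, and this involution does not preserve a general third pair. So the stabilizer acts trivially on each $\IP(A_d)$, and then also on each $\IP(B_r)$. This proves the claim. Let $Y^\circ\to Z$ be the resulting $H$-torsor, so that $\IC(Z)=F$.

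An $H$-torsor $\tau$ over a field $K$ is a family of quaternion algebras. Denote their classes by $q_d$ for the blocks $A_d$, and by $\tilde q_r$ for the two-dimensional blocks $B_r$. The twist ${}^\tau Y'$ is a product of Severi--Brauer varieties, whose classes are
\begin{equation}\label{eq:SB}
q_{d'}+\tilde q_r\quad\text{and}\quad q_{d''}+q_d+\tilde q_r\quad\text{for the triples},\qquad q_d\quad\text{for }d\in\cD_0 .
\end{equation}
If $\tau$ is the generic fibre of $Y^\circ\to Z$, then ${}^\tau Y'$ has an $F$-point. So all the classes \eqref{eq:SB} vanish, and $(q_d)$ is a solution over $F$.

Suppose that $q_{d_1}\cdots q_{d_n}=0$ for this solution. The classes $q_d$ come from $H^2_{\text{\'et}}(Z,\IZ/2)$, so their product vanishes on some dense open $Z_1\subseteq Z$. Take any solution over any field $K$, and extend it to an $H$-torsor $\tau$ by putting $\tilde q_r=q_{d'}$. The classes \eqref{eq:SB} vanish, so ${}^\tau Y'$ is a product of projective spaces and its $K$-points are dense. Hence $\tau$ is the fibre of $Y^\circ$ over a point of $Z_1(K)$. Pulling back along this point shows that the product vanishes over $K$ as well.
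\end{proof}

\section{Proofs via quadratic forms}\label{sec:forms}

\subsection{Tools from quadratic forms and multilinear algebra}

The \emph{Pfister form} $\pf{u_1,\ldots,u_j}$ is the tensor product of the binary forms $\langle1,-u_i\rangle$. We use the following results for fields $F\supseteq\IC$.

\begin{enumerate}
\item[(T1)] (Albert \cite{Alb72}) If $q$, $q'$ and $q+q'$ are quaternion classes, then $q=(s)(\beta)$ and $q'=(s)(\gamma)$ for some $s,\beta,\gamma\in F^*$.
\item[(T2)] (Voevodsky \cite{Voe03}) The ring $H^*(F)$ is the quotient of the exterior algebra of $F^*/F^{*2}$ over $\IF_2$ by the ideal generated by the elements $u\wedge(1-u)$, for $u\neq0,1$.
\item[(T3)] (Elman--Lam \cite{EL72}, together with (T2)) Two $j$-fold Pfister forms $\pf{u_1,\ldots,u_j}$ and $\pf{v_1,\ldots,v_j}$ are isometric if and only if $(u_1)\cdots(u_j)=(v_1)\cdots(v_j)$.
\item[(T4)] (Orlov--Vishik--Voevodsky \cite[Thm.~2.1]{OVV07}) For every symbol $\sigma\in H^m(F)$ with $m\geq2$ there is a geometrically integral quadric $Q$ over $F$ such that the kernel of $H^m(F)\to H^m(F(Q))$ is $\{0,\sigma\}$.
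\end{enumerate}

The form $\langle1,1\rangle$ is hyperbolic over $F$. So in the Witt ring of $F$ we have
\begin{equation}\label{eq:witt}
\pf{\beta}+\pf{\gamma}+\pf{\beta\gamma}=\pf{\beta,\gamma}.
\end{equation}

We also use the box norm inequality, which follows from $m$ applications of the Cauchy--Schwarz inequality, see \cite{Gow07}. Let $V$ be a finite set and let $f:V^m\to[-1,1]$. Let $g$ be a product of functions $V^m\to[-1,1]$, each of which is independent of at least one variable. Then
\begin{equation}\label{eq:box}
\big|\IE[fg]\big|^{2^m}\ \leq\ \IE\prod_{\varepsilon\in\{0,1\}^m}f\big(e_1^{\varepsilon_1},\ldots,e_m^{\varepsilon_m}\big),
\end{equation}
where all the $e_i^0$ and $e_i^1$ are independent and uniform in $V$.

\subsection{Proof of Theorem~\ref{thm:system}}

Throughout, $m=2n\geq6$. The first lemma chooses the form that will decide which symbols survive.

\begin{lemma}\label{lem:dichotomy}
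There are a finite $\IF_2$-vector space $V$ and an alternating $m$-linear form $P$ on $V$ with the following property. For every alternating bilinear map $\chi$ from $V\times V$ to an $\IF_2$-vector space, there are $e_1,\ldots,e_m\in V$ with $P(e_1,\ldots,e_m)=1$ such that one of the following holds.
\begin{enumerate}
\item[(i)] $\chi(e_1,e_2)=\chi(e_3,e_4)=\cdots=\chi(e_{m-1},e_m)=0$.
\item[(ii)] $\chi(u,v)\neq0$ for all linearly independent $u,v$ in the span of $e_1,\ldots,e_m$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $k=2^mm(m+1)$ and $V=(\IF_2^m)^k$, and let $P$ be the sum of the determinants on the $k$ blocks. A random $m\times m$ matrix over $\IF_2$ is invertible with probability $\prod_{i=1}^m(1-2^{-i})$, which lies strictly between $1/4$ and $1/2$. Hence
\[
0<\IE(-1)^P<2^{-k}.
\]
Let $\delta$ be the probability that $\chi(u,v)=0$ for independent uniform $u,v\in V$. Choose $e_1,\ldots,e_m$ independently and uniformly.

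Suppose first that $\delta\leq2^{-2m-2}$. There are fewer than $4^m$ pairs of linearly independent vectors in $\IF_2^m$. Used as coefficients of $e_1,\ldots,e_m$, each such pair gives a uniform pair in $V\times V$. So with probability greater than $3/4$, the map $\chi$ vanishes on none of these pairs. The event $P=1$ has probability greater than $1/4$, so both events can occur together. This gives (ii).

Now suppose that $\delta>2^{-2m-2}$. Let $g$ be the indicator function of (i), which is a product of functions of two variables each. We have $\IE g=\delta^n>2^{-m(m+1)}$. If $P$ vanished on all tuples satisfying (i), then $\IE g=\IE[(-1)^Pg]$. For $f=(-1)^P$, multilinearity turns the product in \eqref{eq:box} into $(-1)^{P(e_1^0+e_1^1,\ldots,e_m^0+e_m^1)}$. So \eqref{eq:box} would give $\IE g<2^{-k/2^m}=2^{-m(m+1)}$, a contradiction.
\end{proof}

Let $E$ be an $\IF_2$-vector space. A \emph{quaternion pairing} on $E$ over $F$ is an alternating bilinear map $\varphi:E\times E\to H^2(F)$ all of whose values are quaternion classes. The next lemma shows that such a pairing behaves in even degrees as if the vectors of $E$ were classes in $H^1(F)$.

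\begin{lemma}\label{lem:extend}
For a quaternion pairing $\varphi$, the formula
\[
\Phi(u_1\wedge\cdots\wedge u_{2j}):=\varphi(u_1,u_2)\,\varphi(u_3,u_4)\cdots\varphi(u_{2j-1},u_{2j})
\]
defines a ring homomorphism from the even part of $\bigwedge E$ to $H^*(F)$.
\end{lemma}

\begin{proof}
The right side is multilinear, so it suffices to show that it vanishes when two adjacent arguments are equal. This is clear if they lie in the same factor. Otherwise the product contains $\varphi(u,v)\varphi(u,w)$ for some $u,v,w$. The sum of these two classes is the quaternion class $\varphi(u,v+w)$. By (T1) their product is $(s)(\beta)(s)(\gamma)=0$.
\end{proof}

The following lemma is the main step. It says that a quaternion pairing with too much ramification has no nonzero products of length three.

\begin{lemma}\label{lem:vanish}
Let $F=\kappa((\pi))$, and let $\varphi$ be a quaternion pairing over $F$ on a space $U$ with basis $e_1,\ldots,e_6$. Put $\chi=\partial\circ\varphi$, with values in $H^1(\kappa)\subseteq H^1(F)$. If $\chi(u,v)\neq0$ for all linearly independent $u,v\in U$, then $\Phi(e_1\wedge\cdots\wedge e_6)=0$.
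\end{lemma}

\begin{proof}
Let $u,v,w\in U$ be linearly independent. By (T1) we can write
\[
\varphi(u,v)=(s)(\beta),\qquad\varphi(u,w)=(s)(\gamma).
\]
Suppose that $s$ has even valuation. Then $\chi(u,v)$ and $\chi(u,w)$ lie in $\{0,(s)\}$. Both are nonzero, so $\chi(u,v+w)=0$, contrary to the hypothesis. Thus $s$ has odd valuation. Since $(s)(s)=0$, we may replace $\beta$ by $s\beta$ if necessary and assume that $\beta$ has even valuation. Then \eqref{eq:residue} gives
\begin{equation}\label{eq:slot}
\chi(u,v)=(\beta),\qquad\varphi(u,v)=(s)\,\chi(u,v).
\end{equation}

Now fix a three-dimensional subspace $T\subset U$ and vectors $v,w$ that are linearly independent modulo $T$. Let $\omega$ be the nonzero element of $\bigwedge^3T$. Given a nonzero $u\in T$, extend it to a basis $u,u',u''$ of $T$. Write $\varphi(u',u'')=(g)(h)$, and choose $s,\beta,\gamma$ for $u,v,w$ as above. By Lemma~\ref{lem:extend}, the classes
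\[
\Phi(\omega\wedge v),\qquad\Phi(\omega\wedge w),\qquad\Phi(\omega\wedge(v+w))
\]
are the symbols of the Pfister forms
\[
\pf{s,g,h,\beta},\qquad\pf{s,g,h,\gamma},\qquad\pf{s,g,h,\beta\gamma}.
\]
By (T3), the isometry classes of these three forms do not depend on $u$ or on the other choices. By \eqref{eq:witt}, their sum in the Witt ring is $\pf{s,g,h,\beta,\gamma}$. Witt equivalent forms of the same dimension are isometric, so this five-fold Pfister form does not depend on $u$ either. By (T3) and \eqref{eq:slot}, neither does its symbol
\[
(\beta)\cdot(s)(g)(h)(\gamma)\ =\ \chi(u,v)\,\Phi(\omega\wedge w).
\]
The right side is linear in $u\in T$, and we have just seen that it is constant on $T\setminus\{0\}$. Comparing its values at $u$, $u'$ and $u+u'$ shows that it is zero. We have proved that
\begin{equation}\label{eq:five}
\chi(u,v)\,\Phi(u\wedge u'\wedge u''\wedge w)=0\qquad\text{for all linearly independent }u,u',u'',v,w\in U.
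\end{equation}

For $i\neq j$ put $J_{ij}=\chi(e_i,e_j)\,\Phi\big(\bigwedge_{l\neq i,j}e_l\big)$. Apply \eqref{eq:five} with $v=e_2$ and $(u',u'',w)=(e_4,e_5,e_6)$, for $u=e_1$, $u=e_3$ and $u=e_1+e_3$. Adding the three equations gives $J_{12}=J_{23}$. After relabelling, the same argument gives $J_{23}=J_{34}$. Finally, write $\varphi(e_1,e_2)=(s)\chi(e_1,e_2)$ as in \eqref{eq:slot}. Then
\[
\Phi(e_1\wedge\cdots\wedge e_6)=(s)J_{12}=(s)J_{34}=(s)\,\chi(e_3,e_4)\,\varphi(e_1,e_2)\,\varphi(e_5,e_6)=0,
\]
because $(s)\varphi(e_1,e_2)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:system}]
Take $V$ and $P$ from Lemma~\ref{lem:dichotomy}, and regard $P$ as a linear form on $\bigwedge^mV$. Identify $V$ with the span of the classes of the variables in $K_0^*/K_0^{*2}$, where $K_0=\IC(t_1,\ldots,t_{\dim V})$. Iterating \eqref{eq:residue} shows that $\bigwedge^mV\to H^m(K_0)$ is injective.

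\smallskip\noindent\emph{The system.}
Let $\sigma_1,\ldots,\sigma_l$ be the decomposable elements of $\bigwedge^mV$ on which $P$ vanishes. Apply (T4) to each of them in turn, and let $K$ be the last field in the resulting tower. By induction along the tower, the kernel of $\bigwedge^mV\to H^m(K)$ is the span of the $\sigma_i$. In particular it is contained in the kernel of $P$. The quadrics are geometrically integral, so $V$ embeds in $K^*/K^{*2}$.

By (T2), each $\sigma_i$ is a finite sum of decomposable elements $u_1\wedge\cdots\wedge u_m$ of $\bigwedge^m(K^*/K^{*2})$ with $(u_1)(u_2)=0$ in $H^2(K)$. Let $E\subset K^*/K^{*2}$ be a finite subspace that contains $V$ and all the vectors occurring in these expressions. The expressions then hold in $\bigwedge^mE$.

Let $\cD$ be the set of two-dimensional subspaces of $E$. The triples are the sets
\[
\{\langle u,v\rangle,\ \langle u,w\rangle,\ \langle u,v+w\rangle\}\qquad\text{with }u,v,w\in E\text{ linearly independent}.
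\]
Every element of $\cD$ lies in at least three of them. The class $(u)(v)\in H^2(K)$ depends only on the plane $\langle u,v\rangle$, and we let $\cD_0$ consist of the planes for which it vanishes. Fix $e^\circ_1,\ldots,e^\circ_m\in V$ with $P(e^\circ_1,\ldots,e^\circ_m)=1$, and put $d_i=\langle e^\circ_{2i-1},e^\circ_{2i}\rangle$.

\smallskip\noindent\emph{Property (a).}
The classes $q_{\langle u,v\rangle}=(u)(v)$ form a solution over $K$. For this solution $\xi$ is the image of $e^\circ_1\wedge\cdots\wedge e^\circ_m$. It is nonzero because $P$ does not vanish on this element.

\smallskip\noindent\emph{Property (b).}
Take any solution over a field $F$. Put $\varphi(u,v)=q_{\langle u,v\rangle}$ if $u,v\in E$ are linearly independent, and $\varphi(u,v)=0$ otherwise. The identity $\varphi(u,v+w)=\varphi(u,v)+\varphi(u,w)$ is the relation of a triple when $u,v,w$ are independent. When they lie in a plane $d$, it holds because $\varphi$ restricts on $d$ to $q_d$ times the determinant. So $\varphi$ is a quaternion pairing, and Lemma~\ref{lem:extend} gives the homomorphism $\Phi$. The relations for $\cD_0$ imply that $\Phi(\sigma_i)=0$ for all $i$.

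We claim that
\begin{equation}\label{eq:same}
\Phi(e_1\wedge\cdots\wedge e_m)=\xi\qquad\text{for all }e_1,\ldots,e_m\in V\text{ with }P(e_1,\ldots,e_m)=1.
\end{equation}
Suppose that two tuples with $P=1$ differ in a single entry. The sum of their wedge products is decomposable and is killed by $P$, so they have the same image under $\Phi$. It remains to connect $(e_i)$ to $(e^\circ_i)$ by such changes. We choose $w_1,w_2,\ldots,w_m\in V$ in turn so that
\[
P(w_1,\ldots,w_i,e_{i+1},\ldots,e_m)=P(w_1,\ldots,w_i,e^\circ_{i+1},\ldots,e^\circ_m)=1.
\]
At step $i$ the two expressions are nonzero linear forms in $w_i$, by the previous step. A vector space is not the union of two proper subspaces, so a suitable $w_i$ exists. Both tuples are now connected to $(w_1,\ldots,w_m)$, which proves \eqref{eq:same}.

Fix a discrete valuation of $F$ that is trivial on $\IC$, and replace $F$ by its completion $\kappa((\pi))$. Apply Lemma~\ref{lem:dichotomy} to the restriction of $\chi=\partial\circ\varphi$ to $V\times V$. It gives a tuple $e_1,\ldots,e_m$ with $P=1$, and by \eqref{eq:same} we have
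\[
\xi=\varphi(e_1,e_2)\cdots\varphi(e_{m-1},e_m).
\]
In case (i), every factor lies in the subring $H^*(\kappa)$, so $\partial\xi=0$. In case (ii), Lemma~\ref{lem:vanish} applies to the span of $e_1,\ldots,e_6$. It shows that the product of the first three factors vanishes over the completion, so again $\partial\xi=0$.
\end{proof}

{\footnotesize
\begin{thebibliography}{WDGC13}

\bibitem[Alb72]{Alb72}
A.~A. Albert. Tensor products of quaternion algebras. \emph{Proc. Amer. Math. Soc.}, 35:65--66, 1972.

\bibitem[Aso13]{Aso13}
A.~Asok. Rationality problems and conjectures of Milnor and Bloch--Kato. \emph{Compositio Math.}, 149:1312--1326, 2013.

\bibitem[Bog87]{Bog87}
F.~A. Bogomolov. The Brauer group of quotient spaces by linear group actions. \emph{Izv. Akad. Nauk SSSR Ser. Mat.}, 51:485--516, 1987.

\bibitem[CR15]{CR15}
S.~Cernele and Z.~Reichstein. Essential dimension and error-correcting codes. \emph{Pacific J. Math.}, 279:155--179, 2015.

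\bibitem[CTO89]{CTO89}
J.-L. Colliot-Th\'el\`ene and M.~Ojanguren. Vari\'et\'es unirationnelles non rationnelles: au-del\`a de l'exemple d'Artin et Mumford. \emph{Invent. Math.}, 97:141--158, 1989.

\bibitem[CTS07]{CTS07}
J.-L. Colliot-Th\'el\`ene and J.-J. Sansuc. The rationality problem for fields of invariants under linear algebraic groups (with special regards to the Brauer group). In \emph{Algebraic Groups and Homogeneous Spaces}, pages 113--186. Tata Institute, 2007.

\bibitem[Dol87]{Dol87}
I.~V. Dolgachev. Rationality of fields of invariants. In \emph{Algebraic Geometry, Bowdoin 1985}, Proc. Sympos. Pure Math. 46, Part 2, pages 3--16. AMS, 1987.

\bibitem[EL72]{EL72}
R.~Elman and T.~Y. Lam. Pfister forms and $K$-theory of fields. \emph{J. Algebra}, 23:181--213, 1972.

\bibitem[Fei17]{Fei17}
J.~Fei. Cluster algebras, invariant theory, and Kronecker coefficients I. \emph{Adv. Math.}, 310:1064--1112, 2017.

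\bibitem[Fei26]{Fei26}
J.~Fei. Tensor product multiplicity for affine Lie algebras via Laurent phenomenon algebras. arXiv:2612.40444.

\bibitem[Ful97]{Ful97}
W.~Fulton. \emph{Young Tableaux}. Cambridge University Press, 1997.

\bibitem[GMS03]{GMS03}
S.~Garibaldi, A.~Merkurjev and J.-P. Serre. \emph{Cohomological Invariants in Galois Cohomology}. AMS, 2003.

\bibitem[Gow07]{Gow07}
W.~T. Gowers. Hypergraph regularity and the multidimensional Szemer\'edi theorem. \emph{Ann. of Math.}, 166:897--946, 2007.

\bibitem[GW11]{GW11}
W.~T. Gowers and J.~Wolf. Linear forms and higher-degree uniformity for functions on $\IF_p^n$. \emph{Geom. Funct. Anal.}, 21:36--69, 2011.

\bibitem[Kly04]{Kly04}
A.~Klyachko. Quantum marginal problem and representations of the symmetric group. arXiv:quant-ph/0409113, 2004.

\bibitem[Man15]{Man15}
L.~Manivel. On the asymptotics of Kronecker coefficients. \emph{J. Algebraic Combin.}, 42:999--1025, 2015.

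\bibitem[Mer16]{Mer16}
A.~Merkurjev. Unramified degree three invariants of reductive groups. \emph{Adv. Math.}, 293:697--719, 2016.

\bibitem[Mer17]{Mer17}
A.~Merkurjev. Invariants of algebraic groups and retract rationality of classifying spaces. In \emph{Algebraic Groups: Structure and Actions}, Proc. Sympos. Pure Math. 94, pages 277--294. AMS, 2017.

\bibitem[Miy71]{Miy71}
T.~Miyata. Invariants of certain groups I. \emph{Nagoya Math. J.}, 41:69--73, 1971.

\bibitem[OVV07]{OVV07}
D.~Orlov, A.~Vishik and V.~Voevodsky. An exact sequence for $K^M_*/2$ with applications to quadratic forms. \emph{Ann. of Math.}, 165:1--13, 2007.

\bibitem[Pey93]{Pey93}
E.~Peyre. Unramified cohomology and rationality problems. \emph{Math. Ann.}, 296:247--268, 1993.

\bibitem[PV94]{PV94}
V.~L. Popov and E.~B. Vinberg. Invariant theory. In \emph{Algebraic Geometry IV}, Encyclopaedia Math. Sci. 55. Springer, 1994.

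\bibitem[Qia23]{Qia23}
Y.~Qiao. Tur\'an and Ramsey problems for alternating multilinear maps. \emph{Discrete Analysis}, 2023.

\bibitem[Sch01]{Sch01}
A.~Schofield. Birational classification of moduli spaces of representations of quivers. \emph{Indag. Math.}, 12:407--432, 2001.

\bibitem[SS16]{SS16}
S.~Sam and A.~Snowden. Proof of Stembridge's conjecture on stability of Kronecker coefficients. \emph{J. Algebraic Combin.}, 43:1--10, 2016.

\bibitem[Val20]{Val20}
E.~Vallejo. Stability of Kronecker coefficients via discrete tomography. \emph{Discrete Math.}, 343:111817, 2020.

\bibitem[Voe03]{Voe03}
V.~Voevodsky. Motivic cohomology with $\IZ/2$-coefficients. \emph{Publ. Math. IH\'ES}, 98:59--104, 2003.

\bibitem[WDGC13]{WDGC13}
M.~Walter, B.~Doran, D.~Gross and M.~Christandl. Entanglement polytopes: multiparticle entanglement from single-particle information. \emph{Science}, 340:1205--1208, 2013.

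\end{thebibliography}
}
\end{document}
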